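\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nb}{\mathbb N}
\newcommand{\sP}{\mathbb P}
\newcommand{\sE}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\sd}{\,\mathrm d}
\newcommand{\cvgdist}{\stackrel{d}{\longrightarrow}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the limit theorems\\ for single extreme events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Engelke, Malinowski, Oesting and Schlather showed that the shape function
of a mixed moving maxima (M3) process can be recovered from any process
in its max-domain of attraction, viewed from a high local maximum. This
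note gives a short, self-contained proof with a sharper error bound. The
conditioning event is closed, and a lower bound for one open subset of it
determines the limit, so that no boundary in path space has to be
analyzed. The required convergence to the exponent measure, previously
quoted from functional extreme value theory, is derived from one
deterministic inequality. The limit theorems for conditional increments
follow in the same way.
\end{abstract}

\section{Introduction}

Pointwise maxima of many independent random functions are commonly
modeled by \emph{max-stable processes}. After standardization of the
margins, a non-negative process $\eta$ belongs to the max-domain of
attraction (MDA) of such a process $\xi$ if its independent copies
$\eta_i$, $i\in\Nb$, satisfy
\begin{align}\label{MDA}
 \frac1n\max_{i=1}^n\eta_i\cvgdist\xi,\qquad n\to\infty.
\end{align}
The limit is itself the maximum of a Poisson point process (PPP) of
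functions \cite{deh1984}. Two forms of this PPP are considered here. In
the \emph{incremental representation}
\begin{align}\label{incr}
 \xi(t)=\max_{i\in\Nb}U_iV_i(t),
\end{align}
the $U_i$ form a PPP on $(0,\infty)$ with intensity $r^{-2}\sd r$, marked
by independent copies $V_i$ of a process $V\ge0$ with $\sE V(t)=1$. In
the \emph{mixed moving maxima (M3) representation}
\begin{align}\label{M3}
 \xi(t)=\max_{i\in\Nb}U_iF_i(t-T_i),\qquad t\in\R^d,
\end{align}
the $(U_i,T_i)$ form a PPP with intensity $r^{-2}\sd r\sd t$, marked by
independent copies $F_i$ of a \emph{shape function} $F\ge0$ with
$\sE\int F(t)\sd t=1$. As is customary, $rF(\cdot-t)$ is called a storm
with center $t$.

Engelke, Malinowski, Oesting and Schlather \cite{emos} showed how to
recover the increments of $V$ and the law of $F$ from single large
realizations of $\eta$. The results on increments now belong to the theory
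of Pareto processes \cite{fer2014,dom2015} and tail processes
\cite{sou2022}. Our main concern is the theorem on $F$
\cite[Section 3.1]{emos}, in which $\eta$ is recentered at its maximizer
in a window $Q$, given that the maximum is large and is not exceeded in a
larger window. For stationary fields on a lattice, a related recentering
is known as anchoring \cite{bas2021}; see \cite{sou2022} for the
difficulties that arise in continuous time. We are not aware of a proof
of the theorem other than that of its authors.

That proof has two parts. First, the convergence of
$u\sP(\eta/u\in\cdot\,)$ to the exponent measure is quoted from the theory
of de Haan and Lin \cite{deh2001}, \cite[Chapter 9]{deh2006}. Then the
boundaries of the conditioning event and of the target event are located
by three lemmas, and their measures are estimated. In this note, the first
part is proved directly, by applying one inequality both to the sample and
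to the limiting PPP. The second part is replaced by a one-sided estimate,
which is enough because it also holds for the complementary event. Apart
from basic facts on weak convergence, the only result used without proof
is the Mecke formula.

Section \ref{sec:exp} establishes the convergence to the exponent measure.
Section \ref{sec:incr} illustrates the one-sided argument on the
increments and is not needed later. The main theorem is proved in Section
\ref{sec:M3}, and Section \ref{sec:outlook} comments on the choice of the
larger window.

\section{Convergence to the exponent measure}\label{sec:exp}

Throughout this section, $S$ is a compact metric space and $C(S)$ is the
space of non-negative continuous functions on $S$ with the supremum norm.
Let $\mu$ be a measure on $C(S)$ without mass at $0$ such that
\begin{align}\label{hom}
 \mu(\|f\|>1)<\infty,\qquad \mu(xE)=x^{-1}\mu(E)
 \quad\text{for $x>0$ and Borel sets $E$}.
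\end{align}
Let $\Pi=\sum_i\delta_{\varphi_i}$ be a PPP with intensity $\mu$ and put
$\xi=\max_i\varphi_i$, an empty maximum being $0$. Then $\mu$ is the
\emph{exponent measure} of $\xi$. For each $\varepsilon>0$, only finitely
many $\varphi_i$ have norm above $\varepsilon$, so that $\xi\in C(S)$.
The Mecke formula \cite[Chapter 4]{las2017} states that, for measurable
$g\ge0$,
\begin{align}\label{mecke}
 \sE\sum_i g(\varphi_i,\Pi-\delta_{\varphi_i})
 =\int\sE g(f,\Pi)\,\mu(\mathrm df).
\end{align}

\begin{prop}\label{prop}
Suppose that \eqref{MDA} holds in $C(S)$ and put
$\mu_u=u\sP(\eta/u\in\cdot\,)$. If $O$ is open and $A$ is closed in
$C(S)$, and both are contained in $\{\|f\|\ge1\}$, then
\begin{align*}
 \liminf_{u\to\infty}\mu_u(O)\ge\mu(O),\qquad
 \limsup_{u\to\infty}\mu_u(A)\le\mu(A).
\end{align*}
\end{prop}

\begin{rem}
The statement is known; see \cite{deh2001,deh2006} and, for finite $S$,
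\cite[Prop.\ 5.17]{res2008}. Inequality \eqref{key} below is a form of the
familiar principle of a single big jump. The final approximation step is
the usual one from the portmanteau theorem \cite[Thm.\ 2.1]{bil1999}.
\end{rem}

\begin{proof}[Proof of Proposition \ref{prop}]
Put $H=\{\|f\|>1/2\}$ and $m=\mu(H)<\infty$. Let $h:C(S)\to[0,1]$ vanish
outside $H$ and be Lipschitz with constant $\ell\ge2$, and set
$\psi(f)=\min\{1,\ell\|f\|\}$. For any family $(f_i)$ in $C(S)$ that is
finite or satisfies $\|f_i\|\to0$, we have
\begin{align}\label{key}
 \Big|h\big(\max_if_i\big)-\sum_ih(f_i)\Big|
 \le\sum_i\1_H(f_i)\,\psi\big(\max_{j\ne i}f_j\big).
\end{align}
To see this, let $N$ be the number of indices $i$ with $f_i\in H$. If
$N=0$, both sides vanish. If $N=1$ and $f_i\in H$, the left-hand side is
$|h(\max_jf_j)-h(f_i)|$, and \eqref{key} follows from
$0\le\max_jf_j-f_i\le\max_{j\ne i}f_j$. If $N\ge2$, the right-hand side
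equals $N$, while both terms on the left lie in $[0,N]$.

Fix $x>0$. We first take expectations in \eqref{key} for the points
$\varphi_i/x$, whose intensity is $\mu/x$. By \eqref{mecke},
\begin{align}\label{poisson}
 \Big|x\,\sE h(\xi/x)-\int h\sd\mu\Big|\le m\,\sE\psi(\xi/x).
\end{align}
Next we do the same for $\eta_1/u,\dots,\eta_n/u$ with
$n=\lfloor u/x\rfloor$. Their maximum $Y_u$ converges in distribution to
$\xi/x$ as $u\to\infty$, by \eqref{MDA}. Independence and the monotonicity
of $\psi$ give
\begin{align}\label{sample}
 \big|\sE h(Y_u)-n\,\sE h(\eta/u)\big|
 \le n\,\sP(\eta/u\in H)\,\sE\psi(Y_u).
\end{align}
Since $\sP(\|\xi\|\le y)=\exp(-m/(2y))$ is continuous in $y>0$,
\begin{align*}
 n\,\sP(\eta/u\in H)\le-n\log\sP(\eta/u\notin H)
 =-\log\sP(\|Y_u\|\le1/2)\longrightarrow m/x.
\end{align*}
Multiplying \eqref{sample} by $u/n\to x$ and comparing with
\eqref{poisson}, we obtain
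\begin{align*}
 \limsup_{u\to\infty}\Big|\int h\sd\mu_u-\int h\sd\mu\Big|
 \le2m\,\sE\psi(\xi/x).
\end{align*}
The right-hand side tends to $0$ as $x\to\infty$, and hence
$\int h\sd\mu_u\to\int h\sd\mu$. This applies to the functions
\begin{align*}
 \min\{1,\ell\dist(f,O^c)\}\nearrow\1_O(f),\qquad
 \max\{0,1-\ell\dist(f,A)\}\searrow\1_A(f),\qquad \ell\to\infty,
\end{align*}
which are bounded by $\1_H$ for $\ell\ge2$. Dominated convergence with
respect to $\mu$ yields both assertions.
\end{proof}

\section{Incremental representation}\label{sec:incr}

Let $S$ be a compact metric space, let $t_0\in S$, and let $\xi$ be given
by \eqref{incr}, where $V$ and $\xi$ have paths in $C(S)$. The exponent
measure is $\mu(E)=\int_0^\infty\sP(rV\in E)r^{-2}\sd r$ for $0\notin E$.
It satisfies \eqref{hom}, because $\mu(\|f\|>1)=\sE\|V\|$ and
$\exp(-\sE\|V\|/y)=\sP(\|\xi\|\le y)>0$ for large $y$.

\begin{thm}[{cf.\ \cite[Section 2]{emos}}]\label{thm:incr}
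If \eqref{MDA} holds in $C(S)$, then
\begin{align*}
 \left(\frac{\eta(t_0)}u,\ \frac{\eta(\cdot)}{\eta(t_0)}
 \ \Big|\ \eta(t_0)>u\right)\cvgdist(Z,W),\qquad u\to\infty,
\end{align*}
on $(0,\infty)\times C(S)$. Here, $Z$ is standard Pareto and $W$ is
independent of $Z$ with law
\begin{align}\label{tilt}
 \sP(W\in B)=\sE\big[V(t_0);\ V(t_0)>0,\ V/V(t_0)\in B\big].
\end{align}
\end{thm}

\begin{rem}
For $S=\{t_0,\dots,t_k\}$ this is the finite-dimensional theorem of
\cite{emos}; their formula for the limit is \eqref{tilt} after
conditioning on $V(t_0)>0$ and on $V/V(t_0)$. For compact $S\subset\R^d$
and $V(t_0)=1$ it is their theorem for continuous paths. The substitution
in the following proof is standard, cf.\ \cite{emos,dom2015,sou2022}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:incr}]
For open $G\subset(0,\infty)\times C(S)$, the set
$O=\{f: f(t_0)>1,\ (f(t_0),f/f(t_0))\in G\}$ is open, and
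$A=\{f:f(t_0)\ge1\}$ is closed. Substituting $z=rV(t_0)$ on $\{V(t_0)>0\}$
gives $\mu(A)=\sE V(t_0)=1$ and
\begin{align*}
 \mu(O)=\sE\Big[V(t_0)\int_1^\infty\1_G\big(z,V/V(t_0)\big)z^{-2}\sd z;\
 V(t_0)>0\Big]=\sP\{(Z,W)\in G\}.
\end{align*}
The conditional probability of $G$ is at least $\mu_u(O)/\mu_u(A)$. By
Proposition \ref{prop}, its lower limit is at least $\sP\{(Z,W)\in G\}$,
and the portmanteau theorem applies.
\end{proof}

\section{Mixed moving maxima representation}\label{sec:M3}

\subsection{Continuous Case}

Let $\xi$ be the M3 process \eqref{M3}, and let $\eta$ be a non-negative
continuous process on $\R^d$ for which \eqref{MDA} holds with respect to
uniform convergence on compact sets. As in \cite{emos}, the shape function
is continuous and, for some constant $\lambda>0$,
\begin{align}
 &F(0)=\lambda,\quad F(t)<\lambda\ \text{ for all }t\ne0,
 &&\text{almost surely},\label{peak}\\
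 &\int_{\R^d}\sE\max_{s\in S}F(s-t)\sd t<\infty
 &&\text{for all compact }S\subset\R^d.\label{int}
\end{align}
We write $|\cdot|$ for Lebesgue measure, $E^\circ$ for the interior of a
set $E$, and $Q\oplus L=\{q+l:q\in Q,\ l\in L\}$.

Fix compact sets $Q,K\subset\R^d$. For a path $f$ with $\max_Qf>0$, let
$\tau(f)$ be its lexicographically smallest maximizer in $Q$, and let
\begin{align*}
 \Theta(f)=f(\tau(f)+\cdot\,)\big/f(\tau(f))\in C(K)
\end{align*}
be the profile around this point. For compact $L\ni0$, we define
\begin{align*}
 P_{u,L}(B)&=\sP\Big\{\Theta(\eta)\in B\ \Big|\
   \max_Q\eta=\max_{Q\oplus L}\eta\ge u\Big\},\\
 c(L)&=\int_{\R^d\setminus(Q\oplus L)}\sE\max_{s\in Q}F(s-t)\sd t.
\end{align*}

\begin{thm}[{cf.\ \cite[Section 3.1]{emos}}]\label{thm:M3}
Suppose that $|\partial Q|=0<|Q|$. Let $B\subset C(K)$ be a Borel set with
$\sP(F/\lambda\in\partial B)=0$, and put $p=\sP(F/\lambda\in B)$. Then,
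for every compact $L\ni0$, the probability $P_{u,L}(B)$ is well-defined
for large $u$, and
\begin{align}\label{bounds}
 \frac{\lambda|Q|\,p}{\lambda|Q|+c(L)}
 \le\liminf_{u\to\infty}P_{u,L}(B)
 \le\limsup_{u\to\infty}P_{u,L}(B)
 \le\frac{\lambda|Q|\,p+c(L)}{\lambda|Q|+c(L)}.
\end{align}
In particular, for every sequence $a(n)\to\infty$,
\begin{align}\label{limit}
 \lim_{L\nearrow\R^d}\liminf_{n\to\infty}P_{a(n),L}(B)
 =\lim_{L\nearrow\R^d}\limsup_{n\to\infty}P_{a(n),L}(B)
 =\sP(F/\lambda\in B).
\end{align}
\end{thm}

\begin{rem}
\begin{enumerate}
\item The theorem of \cite{emos} is \eqref{limit}. The condition $|Q|>0$
is implicit there, as the proof divides by $\lambda|Q|$ in the limit.
Example \ref{ex:null} shows that it cannot be omitted.
\item The quantity $c(L)$, the set $A$ below and the classification of
storms by their centers are taken from \cite{emos}. The argument that $O$
is open is the classical one for upper semicontinuity of the set of
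maximizers \cite{ber1963}.
\end{enumerate}
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:M3}]
We restrict all paths to $S=Q\oplus(L\cup K)$. The exponent measure of
$\xi$ is
\begin{align*}
 \mu(E)=\int_{\R^d}\int_0^\infty\sP\{rF(\cdot-t)\in E\}\,r^{-2}\sd r\sd t,
 \qquad 0\notin E\subset C(S),
\end{align*}
and it satisfies \eqref{hom} by \eqref{int}. Call $t\in Q\oplus L$
\emph{good} for $f\in C(S)$ if
\begin{align*}
 t\in Q^\circ,\qquad f(t)>1,\qquad f(t+\cdot\,)/f(t)\in B^\circ.
\end{align*}
This is an open condition on the pair $(f,t)$, since $f(t)$ and
$f(t+\cdot\,)|_K$ depend continuously on $(f,t)\in C(S)\times Q$. Consider
the sets
\begin{align*}
 A&=\Big\{f\in C(S):\ \max_Qf=\max_{Q\oplus L}f\ge1\Big\},\\
 O&=\big\{f\in C(S):\ \text{every maximizer of $f$ on $Q\oplus L$ is good
 for $f$}\big\}.
\end{align*}
The set $A$ is closed, and $O$ is open. Indeed, let $f_j\to f$, where
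$f_j$ has a maximizer $t_j$ that is not good for $f_j$. By compactness,
$(t_j)$ has a limit point, which is a maximizer of $f$ and is not good for
$f$.

If $f\in O$, its maximum over $Q\oplus L$ exceeds $1$ and is attained in
$Q$, hence at $\tau(f)$. So $f\in A$ and $\Theta(f)\in B$. As $\Theta$ is
scale invariant, it follows that
\begin{align}\label{ratio}
 P_{u,L}(B)\ge\mu_u(O)/\mu_u(A)\qquad\text{whenever }\mu_u(A)>0.
\end{align}

By \eqref{peak}, a storm $rF(\cdot-t)$ attains its maximum $r\lambda$ only
at $t$. It therefore belongs to $O$ if $t\in Q^\circ$, $r>1/\lambda$ and
$F/\lambda\in B^\circ$. Thus,
\begin{align}\label{lower}
 \mu(O)\ge\lambda\,|Q^\circ|\,\sP(F/\lambda\in B^\circ)=\lambda|Q|\,p.
\end{align}
For the same reason, a storm in $A$ cannot have its center in
$(Q\oplus L)\setminus Q$. It also satisfies $r\max_{s\in Q}F(s-t)\ge1$, and
integration over $r$ gives
\begin{align}\label{upper}
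 \mu(A)\le\int_{Q\,\cup\,(\R^d\setminus(Q\oplus L))}
 \sE\max_{s\in Q}F(s-t)\sd t=\lambda|Q|+c(L).
\end{align}

Now apply Proposition \ref{prop}. For $B=C(K)$, the inclusion $O\subset A$
and \eqref{lower} show that $\mu_u(A)>0$ for large $u$. For general $B$,
\eqref{ratio}--\eqref{upper} give the lower bound in \eqref{bounds}. The
upper bound is the lower bound for $C(K)\setminus B$, which has the same
boundary as $B$. Finally, $c(L)\to0$ as $L\nearrow\R^d$ by \eqref{int},
which proves \eqref{limit}.
\end{proof}

\begin{ex}[Windows of measure zero]\label{ex:null}
Let $F$ be the standard Gaussian density on $\R^d$ and let $Z$ be standard
Pareto. According to an independent fair coin, let $\eta$ be either $2\xi$
or the constant function $\sqrt Z$. Then $\eta$ is strictly positive and
satisfies \eqref{MDA}, but \eqref{limit} fails for every non-empty compact
$Q$ with $|Q|=0$, provided that $K\not\subset\{0\}$. This is verified in
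Appendix \ref{app}.
\end{ex}

\subsection{Discrete Case}

The proof of Theorem \ref{thm:M3} applies without change to $\Z^d$ with
the discrete topology and counting measure. Compact sets are then finite,
so \eqref{MDA} concerns only finite-dimensional distributions, and
\eqref{int} follows from $\sum_t\sE F(t)=1$. Since all boundaries in $\Z^d$
are empty, we may take $Q=\{t_0\}$. Under \eqref{peak}, we obtain
\eqref{bounds} with $|Q|=1$ and $c(L)=\sum_{t\notin L}\sE F(-t)$ for
\begin{align*}
 P_{u,L}(B)=\sP\Big\{\eta(t_0+\cdot\,)/\eta(t_0)\in B\ \Big|\
 \eta(t_0)=\max_{t\in L}\eta(t_0+t)\ge u\Big\}.
\end{align*}
Letting $L\nearrow\Z^d$ gives the result of \cite[Section 3.2]{emos}, with
the inner limit read as a lower or upper limit, as in \eqref{limit}.

\section{Outlook: Choice of the window}\label{sec:outlook}

In applications, $L$ is limited by the region in which $\eta$ is observed.
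By \eqref{bounds}, a fixed $L$ causes an asymptotic error of at most
$c(L)/(\lambda|Q|+c(L))$, whatever the continuity set $B$. For comparison,
the proof in \cite{emos} confines the limit points, for $c(L)<\lambda|Q|$,
to the larger interval
\begin{align*}
 \left[\frac{\lambda|Q|\,p-2c(L)}{\lambda|Q|+2c(L)},\
 \frac{\lambda|Q|\,p+3c(L)}{\lambda|Q|-c(L)}\right].
\end{align*}
For some common models, no asymptotic error occurs at all.

\begin{ex}[Unimodal shape functions]
Suppose that, almost surely, the origin is the only point of $\{F>0\}$ at
which $F$ has a local maximum. This covers the normal, two-sided
exponential and $t$ densities. Let $L$ be any compact neighborhood of $0$.
If $rF(\cdot-t)\in A$, then its maximizer in $Q$ is a local maximizer with
positive value, and so $t\in Q$. Hence $c(L)$ may be replaced by $0$ in
\eqref{upper}, and $P_{u,L}(B)\to p$ as $u\to\infty$ for this fixed $L$.
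\end{ex}

\appendix

\section{Proof of Example \ref{ex:null}}\label{app}

Let $N_n$ be the number of non-constant paths among $\eta_1,\dots,\eta_n$.
By max-stability, their maximum divided by $n$ has the law of
$(2N_n/n)\xi$, with $\xi$ independent of $N_n$, and $2N_n/n\to1$ almost
surely. The maximum of the constant paths is of order $\sqrt n$ in
probability. This proves \eqref{MDA}.

Let $s$ be a local maximizer of $\xi$ and choose $i$ with
$\xi(s)=U_iF(s-T_i)$. Since $U_iF(\cdot-T_i)\le\xi$, this storm has a local
maximum at $s$ as well, and so $s=T_i$. If $|Q|=0$, then almost surely no
$T_i$ lies in $Q$. Thus, whenever $L$ is a neighborhood of $0$, the
conditioning event consists almost surely of constant paths, and it has
positive probability. Consequently, $P_{u,L}$ is the point mass at the
constant function $1$, which differs from $F/\lambda$ on $K$. For a small
ball $B$ around $F/\lambda$ we get $P_{u,L}(B)=0$, whereas $p=1$. \qed

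\end{document}
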